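\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\mM{\mathcal{M}}
\def\mN{\mathcal{N}}
\def\mW{\mathcal{W}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Macroscopic scalar curvature on foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integrable subbundle of rank $p$ of the tangent bundle of a closed Riemannian manifold $M$. Suppose that all leafwise balls of some radius $R$ have volume much smaller than $R^p$, and that no leafwise loop of length at most $R$ has elliptic linear holonomy. We prove that the filling radius of $M$ is then at most $2R$. The holonomy condition is void in codimension one. No spin structure, invariant transverse metric or invariant transverse measure is needed. A relative version bounds the volume growth of leaves from below on aspherical manifolds and on possibly noncompact enlargeable manifolds. We also extend Gromov's systolic inequality to all smooth foliations of closed essential manifolds.
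\end{abstract}

\maketitle

\section{Introduction}\label{s0}

By the theorems of Schoen--Yau \cite{SY79} and Gromov--Lawson \cite{GL80}, a torus has no metric of positive scalar curvature. Starting from the vanishing theorem of Connes \cite{Co86}, obstructions of this kind have been carried over to the scalar curvature $k^F$ along the leaves of a foliation. This was done by Zhang \cite{Z17} for tori, by Benameur--Heitsch \cite{BH19} and Zhang \cite{Z19} for closed enlargeable manifolds, and by Su--Zhang \cite{SZ} for noncompact ones. These proofs use Dirac operators and a spin hypothesis.

Scalar curvature measures the volume deficit of infinitesimal balls. Gromov \cite{Gr86} predicted that a large enough deficit at one \emph{fixed} radius also forces a manifold to be small, and Guth \cite{Gu11}, \cite{Gu17} proved this. Such a condition is known as a lower bound on the macroscopic scalar curvature \cite{Gu10}. We need Guth's theorem in its form for metric spaces. The Hausdorff content $\HC_m$ of a set is the infimum of $\sum r_i^m$ over its countable covers by balls of radii $r_i$. On an $m$-dimensional Riemannian manifold it is at most $\vol/\omega_m$, where $\omega_m$ is the volume of the Euclidean unit ball.

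\begin{thm}[Liokumovich--Lishak--Nabutovsky--Rotman \cite{LLNR}; see also Papasoglu \cite{P20}]\label{t0.1}
For each integer $m\geq1$ there is $\varepsilon(m)>0$ with the following property. If every ball of radius $r$ in a compact metric space $X$ has $\HC_m<\varepsilon(m)r^m$, then the Urysohn $(m-1)$-width of $X$ is at most $r$. That is, for each $r'>r$ there is a continuous map from $X$ to a simplicial complex of dimension at most $m-1$ whose fibers have diameter less than $r'$.
\end{thm}

This paper treats the macroscopic problem for foliations, in which only the balls inside the leaves are assumed to be small. Two obvious approaches fail. Applying Theorem \ref{t0.1} to each leaf is not enough, since a manifold of large width can have a map to a Euclidean space all of whose fibers have small width (Balitskiy--Berdnikov \cite{BB22}). Stretching the directions transverse to the leaves and applying Theorem \ref{t0.1} to the total space works for Riemannian foliations. In general, however, the holonomy inflates the ambient balls by a factor over which one has no control.

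To state the results, let $(M,g^{TM})$ be a connected Riemannian manifold of dimension $n$, not necessarily compact or complete. Let $F\subseteq TM$ be a smooth integrable subbundle of rank $p\geq1$ and codimension $q=n-p$, and put $g^F=g^{TM}|_F$. We write $B(x,R)$ for the open ball in $M$ and $B^F(x,R)$ for the open ball in the leaf through $x$. Volume and content of subsets of a leaf refer to the intrinsic metric of the leaf. A \emph{leafwise loop} is a closed Lipschitz path in a leaf. We call it \emph{elliptic} if the eigenvalues of its linear holonomy all have modulus one and are not all equal.

Our main result is the following.

\begin{thm}\label{t0.2}
There is $\varepsilon_n>0$, depending only on $n$, with the following property. Let $R>0$, let $1\leq l\leq p$ be an integer, and assume that
\begin{itemize}
\item[(i)] $\HC_l(B^F(x,R))\leq\varepsilon_nR^l$ for all $x\in M$;
\item[(ii)] no leafwise loop of length at most $R$ is elliptic.
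\end{itemize}
Let $A\subseteq K$ be compact subcomplexes of a triangulation of $M$ such that the $R$-neighborhood of $K$ is relatively compact. Let $f:(K,A)\to(Y,Y_0)$ be a continuous map to a simplicial pair which sends each set $K\cap B(x,R)$, $x\in K$, into the open star of a vertex. Then, for every local coefficient system $\Lambda$ on $Y$,
\begin{align}\label{0.1}
f_*:H_j(K,A;f^*\Lambda)\longrightarrow H_j(Y,Y_0;\Lambda)\quad\text{vanishes for all } j\geq q+l.
\end{align}
In particular, if $M$ is closed, then its filling radius is at most $2R$.
\end{thm}

Thus, at scale $R$, the homological dimension of $M$ is at most $q+l-1$. The hypotheses do not involve the metric in the transverse directions. Condition (ii) holds for every foliation of codimension at most one, for foliations without holonomy, and for the weak stable foliation of an Anosov flow whenever that foliation is smooth. For $F=TM$ one recovers the homological form of Theorem \ref{t0.1}.

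Following \cite{GL83} and \cite{SZ}, call $(M,g^{TM})$ \emph{enlargeable} if for every $\varepsilon>0$ some connected oriented covering $M_\varepsilon$ has a smooth $\varepsilon$-Lipschitz map of nonzero degree to the unit sphere $S^n$ which is constant outside a compact set. Let $\widetilde F$ be the lift of $F$ to the universal covering $\widetilde M$, and set $\delta_n=\varepsilon_n\min_{1\leq p\leq n}\omega_p$. The next result is a fixed-scale counterpart of the inequality $\inf k^F\leq0$ of \cite{SZ}. It needs no spin hypothesis and also covers aspherical manifolds.

\begin{thm}\label{t0.3}
Let $R>0$, and assume one of the following.
\begin{itemize}
\item[(a)] $(M,g^{TM})$ is enlargeable, and $F$ has no elliptic loop of length at most $R$.
\item[(b)] $M$ is closed and aspherical, and $\widetilde F$ has no elliptic loop of length at most $R$.
\end{itemize}
Then some $x\in\widetilde M$ satisfies $\vol B^{\widetilde F}(x,R)>\delta_nR^p$.
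\end{thm}

We prove Theorem \ref{t0.2} on the Connes fibration \cite{Co86}, where the holonomy is almost isometric. We use an adiabatic metric of the kind considered in \cite{Z17}. Its balls have small content, so Theorem \ref{t0.1} applies to a large disc bundle over $K$. This lowers the dimension of the disc bundle, and the remaining task is to get back to $K$. For this we show that the Thom class of the disc bundle is pulled back from the nerve of the resulting cover. The Thom class is represented by the radial section along the fibers. The Dirac operator proofs of \cite{Co86}, \cite{Z17} and \cite{SZ} rely on the same section, and here too its usefulness comes from the nonpositive curvature of the fibers.

The method also gives a systolic inequality with no assumption on the holonomy. Let $\sys(F)\in[0,\infty]$ be the infimum of the lengths of the leafwise loops that are not contractible in their leaf. For $j=n$ and $F=TM$, the following is the local form of Gromov's systolic inequality \cite{Gr83} due to Guth \cite{Gu11}.

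\begin{thm}\label{t0.4}
Let $M$ be closed. Suppose that for some $j>q$ the classifying map $M\to B\pi_1(M)$ is nonzero on $H_j$, with coefficients in some local system on $B\pi_1(M)$. Then for every $0<R<\sys(F)/10$ there is $x\in M$ with
$$\HC_{j-q}\left(B^F(x,R)\right)>\varepsilon_nR^{j-q}.$$
In particular, if $M$ is essential (the case $j=n$), then $\vol B^F(x,R)>\delta_nR^p$ for some $x$.
\end{thm}

These results have two limitations. The constant $\delta_n$ is far from the Euclidean value $\omega_p$, so letting $R\to0$ does not give a statement about $k^F$, and Theorem \ref{t0.3} does not imply the theorems of \cite{SZ}. Also, we have not been able to remove condition (ii) in codimension at least two, and we do not know whether it is necessary. Remark \ref{t1.6} records what the proof gives without it.

\section{Proof of Theorems \ref{t0.2}, \ref{t0.3} and \ref{t0.4}}\label{s1}

Section \ref{s1.1} fixes notation and describes limits of almost leafwise loops. Section \ref{s1.2} introduces the Connes fibration and its radial section. Section \ref{s1.3} contains the two estimates in the adiabatic limit. Theorem \ref{t0.2} is proved in Section \ref{s1.4}, and the other two theorems are deduced in Section \ref{s1.5}.

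\subsection{The Bott connection and limits of loops}\label{s1.1}

Identify $Q=TM/F$ with the orthogonal complement of $F$, and let $h_0$ be its metric. Let $\vartheta:TM\to Q$ be the projection, and write $v^F$ for the $F$-component of a vector $v$. Fix a connection $\nabla$ on $Q$ which extends the Bott connection, that is, $\nabla_V(\vartheta U)=\vartheta[V,U]$ for $V\in\Gamma(F)$ and $U\in\Gamma(TM)$. Regarding $\vartheta$ as a $Q$-valued one form, this says that
\begin{align}\label{1.1}
\left(d^\nabla\vartheta\right)(V,\cdot)=0\quad\text{for } V\in F.
\end{align}
Parallel transport by $\nabla$ along a leafwise loop is the linear holonomy of that loop.

\begin{lemma}\label{t1.1}
Let $c_\nu:[0,1]\to M$ be piecewise smooth loops in a fixed compact set, with $|\dot c_\nu|\leq\ell$ and $\sup|\vartheta\dot c_\nu|\to0$. Then a subsequence converges uniformly to a leafwise loop $c$ of length at most $\ell$. Along this subsequence, the $\nabla$-holonomies of the $c_\nu$ converge to the linear holonomy of $c$.
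\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to an $\ell$-Lipschitz loop $c$. In local charts the derivatives then converge weakly-$*$ in $L^\infty$. Hence $\vartheta\dot c=0$ almost everywhere. So the transverse coordinates of a foliation chart are locally constant along $c$, and $c$ lies in a leaf. In local trivializations of $Q$, parallel transport along $c_\nu$ solves a linear ordinary differential equation whose coefficients are bounded and converge weakly-$*$. The solutions therefore converge uniformly.
\end{proof}

Until the end of Section \ref{s1.4} we assume the hypotheses of Theorem \ref{t0.2}, with $\varepsilon_n$ to be chosen in Section \ref{s1.4}. Put
\begin{align}\label{1.2}
r=\frac{R}{10},\qquad \eta=\frac1{100},\qquad N=\frac{q(q+1)}2,\qquad m=l+q+N.
\end{align}
The set $M_1$ of points at distance at most $9r$ from $K$ is compact. Choose $C_0$ so that $|\nabla_vh_0|\leq C_0|v|$ on $M_1$, where the left side is the Hilbert--Schmidt norm with respect to $h_0$.

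\subsection{The Connes fibration}\label{s1.2}

The Connes fibration $\pi:\mM\to M$ is the bundle whose fiber over $x$ is the space of Euclidean metrics on $Q_x$. Its fibers have dimension $N$. Along a path $\zeta(t)=(x(t),h(t))$ in $\mM$, let $S=h^{-1}\nabla_th$. This is an $h$-self-adjoint endomorphism of $Q$, and we put $|S|^2={\rm tr}(S^2)$. For $\lambda,\gamma>0$ define a Riemannian metric $g_{\lambda,\gamma}$ on $\mM$ by
\begin{align}\label{1.3}
\big|\dot\zeta\big|^2=\big|\dot x^F\big|^2+\gamma^{-2}h(\vartheta\dot x,\vartheta\dot x)+\lambda^2|S|^2 .
\end{align}
All lengths and distances in $\mM$ refer to this metric.

The connection $\nabla'=\nabla+\frac12S$ on $\pi^*Q$ preserves the tautological metric $h$. Let $E\to\mM$ be the rank $N$ bundle of $h$-self-adjoint endomorphisms of $\pi^*Q$, with the Hilbert--Schmidt metric and the metric connection induced by $\nabla'$. The \emph{radial section} of $E$ is
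\begin{align}\label{1.4}
\sigma(x,h)=\log\left(h^{-1}h_0\right).
\end{align}
The endomorphism $\sigma$ is also $h_0$-self-adjoint, and $h=h_0(e^{-\sigma}\cdot,\cdot)$. Thus $\sigma$ identifies $\mM$ with the vector bundle $E_0\to M$ of $h_0$-self-adjoint endomorphisms of $Q$. Conjugation by the isometry $e^{-\sigma/2}:(Q,h)\to(Q,h_0)$ identifies $E$ with $\pi^*E_0$, and it takes $\sigma$ to the tautological section.

For $\rho\geq1$ set
\begin{align}\label{1.5}
X=\pi^{-1}(K)\cap\{|\sigma|\leq\rho\},\qquad \mM_1=\pi^{-1}(M_1)\cap\{|\sigma|\leq2\rho\}.
\end{align}
Then $X$ is a disc bundle over $K$. Let $\partial X=X\cap\{|\sigma|=\rho\}$ be its sphere bundle, and let $X_A=X\cap\pi^{-1}(A)$. We give $X$ the restriction of the distance of $\mM$. On $\mM_1$ one has $h\geq e^{-2\rho}h_0$. So if $\gamma\leq e^{-\rho}$, then
\begin{align}\label{1.6}
|\dot x|\leq\big|\dot\zeta\big|,\qquad|\vartheta\dot x|\leq\gamma e^{\rho}\big|\dot\zeta\big|\qquad\text{on }\mM_1.
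\end{align}

\begin{lemma}\label{t1.2}
Assume that $\lambda\geq54r/\eta$, $\rho\geq\max\{1,18rC_0/\eta\}$ and $\gamma\leq e^{-\rho}$. Then every path of length less than $9r$ starting at a point $z\in X$ stays in $\mM_1$. If $z'$ is its endpoint and $\theta:E_z\to E_{z'}$ is parallel transport along it, then
\begin{align}\label{1.7}
|\theta\sigma(z)-\sigma(z')|\leq\eta\rho .
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla'h=0$ and $e^\sigma=h^{-1}h_0$, along any path one has
$$\nabla'_t\,e^\sigma=h^{-1}\nabla_th_0-\tfrac12\left(e^\sigma S+Se^\sigma\right).$$
At a given time, choose an $h$-orthonormal eigenbasis of $\sigma$ with eigenvalues $s_i$. Let $(b_{ij})$ be the matrix of $\nabla_th_0$ in the $h_0$-orthonormal basis obtained by rescaling it. Then $(h^{-1}\nabla_th_0)_{ij}=e^{(s_i+s_j)/2}b_{ij}$. The derivative of the matrix logarithm multiplies the $(i,j)$ entry by $(s_i-s_j)/(e^{s_i}-e^{s_j})$, read as $e^{-s_i}$ when $s_i=s_j$ (cf.\ \cite{Bh07}). With $u_{ij}=(s_i-s_j)/2$, this gives
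$$(\nabla'_t\sigma)_{ij}=\frac{u_{ij}}{\sinh u_{ij}}\,b_{ij}-\left(u_{ij}\coth u_{ij}\right)S_{ij}.$$
Since $0<u/\sinh u\leq1$ and $0<u\coth u\leq1+|u|$, we get
\begin{align}\label{1.8}
|\nabla'_t\sigma|\leq|\nabla_th_0|+(1+|\sigma|)\,|S| .
\end{align}
As long as the path is in $\mM_1$, (\ref{1.3}), (\ref{1.6}) and (\ref{1.8}) give $|\nabla'_t\sigma|\leq(C_0+3\rho/\lambda)|\dot\zeta|$. The integral of this bound over a length $9r$ is at most $\eta\rho$. Hence $|\sigma|$ stays below $2\rho$. By (\ref{1.6}), the projected path stays at distance less than $9r$ from $K$. So the path cannot leave $\mM_1$, and (\ref{1.7}) follows.
\end{proof}

\subsection{Adiabatic limits on the Connes fibration}\label{s1.3}

The parameters will be chosen in the following order: first $\lambda$ large, then $\rho$ large, then $\gamma$ small. The next lemma is the only place where condition (ii) is used.

\begin{lemma}\label{t1.3}
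There is $\lambda_1>0$ such that, for any $\lambda\geq\lambda_1$ and $\rho\geq1$ and all sufficiently small $\gamma$, the holonomy of $E$ along every loop in $\mM_1$ of length at most $8r$ is within $\eta$ of the identity in operator norm.
\end{lemma}

\begin{proof}
Suppose not. Then there are parameters with $\lambda_\nu\to\infty$ and $\gamma_\nu e^{\rho_\nu}\to0$, and loops $\zeta_\nu$ violating the conclusion. Parametrize $\zeta_\nu$ on $[0,1]$ with speed at most $8r$. Let $T_\nu$ and $O_\nu$ be the holonomies of $\nabla$ and $\nabla'$ on $\pi^*Q$ along $\zeta_\nu$. By (\ref{1.6}) and Lemma \ref{t1.1}, we may assume that $T_\nu$ converges to the linear holonomy $T$ of a leafwise loop of length at most $8r<R$.

Now write $T_\nu$ and $O_\nu$ as matrices in a basis which is orthonormal for the metric $h$ at $\zeta_\nu(0)$. The matrix $O_\nu$ is orthogonal, so we may assume that it converges to some $O\in{\rm O}(q)$. A $\nabla$-parallel section $u$ satisfies $\nabla'_tu=\frac12Su$, and $\int_0^1|S|\,dt\leq8r/\lambda_\nu$. Therefore
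$$\|T_\nu-O_\nu\|\leq e^{4r/\lambda_\nu}-1\longrightarrow0 .$$
The characteristic polynomial does not depend on the basis, so $T$ and $O$ have the same one. Thus all eigenvalues of $T$ have modulus one, and by (ii) they are all equal. Since $O$ is real orthogonal, $O=\pm{\rm Id}$. The holonomy of $E$ along $\zeta_\nu$ is conjugation by $O_\nu$, so it tends to the identity. This is a contradiction.
\end{proof}

Next we show that the balls of $X$ are small. In the limit $\gamma\to0$, a ball in $\mM$ is modelled on the product of a leafwise ball with an almost Euclidean ball, however much the holonomy distorts $h_0$.

\begin{lemma}\label{t1.4}
There are $C_n>0$ depending only on $n$, and $\lambda_2>0$, with the following property. Assume that $2\cdot10^n\varepsilon_n\leq1$, that $\lambda\geq\lambda_2$, and that $\lambda$, $\rho$ are as in Lemma \ref{t1.2}. Then for all sufficiently small $\gamma$, every ball of radius $r$ in $X$ has $\HC_m\leq C_n\varepsilon_nr^m$.
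\end{lemma}

\begin{proof}
Let $\mW$ be the manifold of triples $(y,w,h)$ with $y\in M$, $w\in Q_y$ and $h\in\pi^{-1}(y)$. For a leaf $L$, let $\mW_L$ be the part of $\mW$ lying over $L$. It has the same dimension as $\mM$. Give $\mW_L$ the metric
\begin{align}\label{1.9}
g_\infty=|\dot y|^2+h(\nabla_tw,\nabla_tw)+\lambda^2\left|h^{-1}\nabla_th\right|^2 .
\end{align}
Let $\tau_\gamma$ be $\nabla$-parallel transport along $s\mapsto\exp_y(sw)$, $0\leq s\leq\gamma$. On any compact subset of $\mW$, the map
$$\Theta_\gamma(y,w,h)=\left(\exp_y(\gamma w),\tau_\gamma h\right)\in\mM$$
is defined for small $\gamma$. We claim that, on vectors tangent to the $\mW_L$,
\begin{align}\label{1.10}
\Theta_\gamma^*\,g_{\lambda,\gamma}=g_\infty+O(\gamma),\quad\text{uniformly on compact subsets of }\mW .
\end{align}

To see this, take a path $(y(t),w(t),h(t))$ in $\mW_L$ and put $\kappa(t,s)=\exp_{y(t)}(sw(t))$. At $s=0$ one has $\partial_t\kappa=\dot y\in F$ and $\vartheta\partial_s\kappa=w$. So (\ref{1.1}) gives $\nabla_s(\vartheta\partial_t\kappa)=\nabla_t(\vartheta\partial_s\kappa)=\nabla_tw$ at $s=0$. Taylor's formula at $s=\gamma$ now yields
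\begin{gather*}
\tau_\gamma^{-1}\vartheta\partial_t\kappa=\gamma\nabla_tw+O(\gamma^2),\qquad\big|(\partial_t\kappa)^F\big|^2=|\dot y|^2+O(\gamma),\\
\tau_\gamma^{-1}\nabla_t(\tau_\gamma h)=\nabla_th+O(\gamma).
\end{gather*}
The left sides are smooth functions of $\gamma$ and of the tangent vector, so the errors are uniform for unit vectors over a compact set. Substituting in (\ref{1.3}) proves (\ref{1.10}).

For $z'=(x',h')\in\mM$, parametrize the fiber of $\mW$ over $x'$ by pairs $(w,b)$, where $b$ is $h'$-self-adjoint and $h=h'(e^{b/\lambda}\cdot,\cdot)$. Using $h'$, this identifies the fiber with the Euclidean space ${\bf R}^{q+N}$. Let $D_s(z')$ be the closed Euclidean ball of radius $s$ about the origin. On $D_{10r}(z')$, the metric induced by (\ref{1.9}) tends to $|dw|^2+|db|^2$ as $\lambda\to\infty$, uniformly in $z'$. Choose $\lambda_2$ so that, for $\lambda\geq\lambda_2$, lengths in these two metrics differ by at most a factor $2$.

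Consider the parallel transports of the sets $D_{10r}(z')$ along all leafwise paths of length at most $7r$, for all $z'\in\mM_1$ with $\pi(z')$ within distance $r$ of $K$. These paths stay in $M_1$. So the transported sets lie in a compact set $\mathcal C\subset\mW$, which does not depend on $\gamma$. By (\ref{1.10}), for small $\gamma$ the map $\Theta_\gamma$ changes the lengths of vectors tangent to the $\mW_L$ by at most a factor $2$ on $\mathcal C$. Fix such a $\gamma\leq e^{-\rho}$.

Let $z\in X$. The union of the leaves without holonomy is dense in $M$ \cite{EMT77}. So there is $z'=(x',h')$ at distance less than $r$ from $z$ such that the leaf $L$ through $x'$ has no holonomy. By Lemma \ref{t1.2} and (\ref{1.6}), $z'\in\mM_1$ and $x'$ is within distance $r$ of $K$. Parallel transport identifies $(\mW_L,g_\infty)$ with the Riemannian product of $L$ and the fiber over $x'$. Under this identification,
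$$B^F(x',7r)\times D_{10r}(z')\subseteq\mathcal C .$$
On the interior of this product, $\Theta_\gamma$ is a local diffeomorphism, and it sends $(x',0)$ to $z'$.

Take a path in $\mM$ from $z'$ of length less than $2r$. Any partial lift of it through $\Theta_\gamma$ has length less than $4r$, and so stays in $B^F(x',4r)\times D_{8r}(z')$. The closure of this set in $\mW_L$ is compact and lies in the interior of the product above. Hence the whole path lifts, and
\begin{align}\label{1.11}
\{z''\in\mM:\ d(z,z'')<r\}\subseteq\Theta_\gamma\left(B^F(x',4r)\times D_{8r}(z')\right).
\end{align}

By (i), we can cover $B^F(x',4r)$ by leafwise balls $B^F(y_i,r_i)$, each meeting it, with $\sum r_i^l\leq2\varepsilon_n(10r)^l$. The assumption on $\varepsilon_n$ gives $r_i\leq r$, so these balls lie in $B^F(x',6r)$. For each $i$, cover $D_{8r}(z')$ by at most $C(r/r_i)^{q+N}$ convex subsets of Euclidean diameter at most $r_i$, where $C$ depends only on $n$. The product of $B^F(y_i,r_i)$ with one of these subsets has intrinsic $g_\infty$-diameter at most $4r_i$. Its image under $\Theta_\gamma$ thus has diameter at most $8r_i$, and the part of the image in $X$ lies in a ball of $X$ of radius $9r_i$. By (\ref{1.11}), the ball of radius $r$ about $z$ in $X$ has
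$$\HC_m\leq\sum_iC\left(\frac r{r_i}\right)^{q+N}(9r_i)^{m}=9^mC\,r^{q+N}\sum_ir_i^l\leq C_n\varepsilon_nr^m .\qedhere$$
\end{proof}

\subsection{The Thom class and the nerve}\label{s1.4}

Choose $\varepsilon_n$ so that $2\cdot10^n\varepsilon_n\leq1$ and $C_n\varepsilon_n<\varepsilon(m)$ for each of the finitely many values of $m$ that can occur in dimension $n$. Fix $\lambda$, $\rho$ and $\gamma$ so that Lemmas \ref{t1.2}, \ref{t1.3} and \ref{t1.4} all hold.

By Theorem \ref{t0.1}, the compact space $X$ maps to a complex of dimension at most $m-1$ with fibers of diameter less than $3r/2$. Pulling back the open stars of a fine subdivision, we get a finite cover $\{V_a\}$ of $X$ by nonempty open sets such that
\begin{align}\label{1.12}
{\rm diam}(V_a)<2r,\qquad\dim\mN\leq m-1,
\end{align}
where $\mN$ is the nerve of the cover. A partition of unity $(t_a)$ with ${\rm supp}(t_a)\subset V_a$ defines a map $\Pi:X\to\mN$. Let $\mN_\partial$, respectively $\mN_A$, be the subcomplex of those simplices whose sets $V_a$ have a common point in $\partial X$, respectively in $X_A$. Then $\Pi(\partial X)\subseteq\mN_\partial$ and $\Pi(X_A)\subseteq\mN_A$.

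A real vector bundle of rank $N$ with a section that does not vanish on a subspace has a relative Euler class. It is the pullback of the Thom class by the section, and has coefficients in the orientation system of the bundle. By the identifications following (\ref{1.4}), the relative Euler class
$$U=e(E,\sigma)\in H^N(X,\partial X;o(E))$$
is the Thom class of the disc bundle $X\to K$. The next proof uses the familiar way of turning an almost flat bundle into a projection over a simplicial complex (cf.\ \cite{CGM90}).

\begin{prop}\label{t1.5}
There are a vector bundle $E'\to\mN$ of rank $N$, an isomorphism $E|_X\cong\Pi^*E'$, and a class $U'\in H^N(\mN,\mN_\partial;o(E'))$ such that $U=\Pi^*U'$.
\end{prop}

\begin{proof}
Choose points $z_a\in V_a$. For $z\in V_a$, a \emph{short transport} $\theta_a:E_z\to E_{z_a}$ is a parallel transport along a path in $\mM$ of length less than $2r$. One exists by (\ref{1.12}). For each edge $\{a,b\}$ of $\mN$, choose a path from $z_b$ to $z_a$ of length less than $4r$, and let $T_{ab}$ be the transport along it. We take $T_{ba}=T_{ab}^{-1}$ and $T_{aa}={\rm Id}$. By Lemmas \ref{t1.2} and \ref{t1.3}, any short transports from a point $z\in V_a\cap V_b$ satisfy
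\begin{align}\label{1.13}
\left\|T_{ab}-\theta_a\theta_b^{-1}\right\|\leq\eta,\qquad|\theta_a\sigma(z)-\sigma(z_a)|\leq\eta\rho .
\end{align}
In the same way, two short transports from $z$ to $z_a$ differ by at most $\eta$.

Let $\mathcal E=\bigoplus_aE_{z_a}$. For $t\in\mN$ with barycentric coordinates $t_a$, define a symmetric endomorphism and a vector of $\mathcal E$ by
$$P(t)=\left(\sqrt{t_at_b}\,T_{ab}\right)_{a,b},\qquad s(t)=\left(\sqrt{t_a}\,\sigma(z_a)\right)_a .$$
Both are continuous in $t$. Let $z$ be any point that lies in every $V_a$ with $t_a>0$, and choose short transports $\theta_a$ from $z$. Then $\iota=(\sqrt{t_a}\,\theta_a)_a:E_z\to\mathcal E$ is an isometric embedding. From (\ref{1.13}), $\sum t_a=1$ and the Cauchy--Schwarz inequality, we obtain
\begin{align}\label{1.14}
\|P(t)-\iota\iota^*\|\leq\eta,\qquad|s(t)-\iota\sigma(z)|\leq\eta\rho .
\end{align}
Hence $P(t)$ has $N$ eigenvalues within $\eta$ of $1$, and the others are within $\eta$ of $0$. Let $P'(t)$ be the spectral projection for the first group. Its images form a rank $N$ bundle $E'$ over $\mN$, with the section $\sigma'=P's$. Since $\|P'-P\|\leq\eta$ and $|\sigma(z)|\leq\rho$, (\ref{1.14}) gives
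\begin{align}\label{1.15}
\|P'(t)-\iota\iota^*\|\leq2\eta,\qquad|\sigma'(t)-\iota\sigma(z)|\leq3\eta\rho .
\end{align}
If $t\in\mN_\partial$, we may take $z\in\partial X$. Then $|\iota\sigma(z)|=\rho$, and so $\sigma'(t)\neq0$. We can therefore define $U'=e(E',\sigma')$.

It remains to compare $(E,\sigma)$ with $\Pi^*(E',\sigma')$. Near each point of $V_a$, short transports can be chosen continuously. Patching these choices by a partition of unity gives a continuous family $\widetilde\theta_a(z):E_z\to E_{z_a}$, $z\in V_a$, of convex combinations of short transports. Put
$$I_z=P'(\Pi(z))\circ\left(\sqrt{t_a(z)}\,\widetilde\theta_a(z)\right)_a:\ E_z\longrightarrow E'_{\Pi(z)} .$$
This is continuous on $X$. With $t=\Pi(z)$ and $\iota$ as above, (\ref{1.15}) gives $\|I_z-\iota\|\leq3\eta$. So $I$ is injective, and hence an isomorphism $E|_X\to\Pi^*E'$. On $\partial X$ one has
$$|I\sigma|\geq(1-3\eta)\rho,\qquad|I\sigma-\Pi^*\sigma'|\leq6\eta\rho .$$
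The linear homotopy from $I\sigma$ to $\Pi^*\sigma'$ therefore has no zero on $\partial X$. This proves that $U=\Pi^*U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0.2}]
By Lemma \ref{t1.2}, (\ref{1.6}) and (\ref{1.12}), each $\pi(V_a)$ lies in $K\cap B(\pi(z_a),R)$. So there is a vertex $\varphi(a)$ of $Y$ whose open star contains $f\pi(V_a)$. For $z\in X$, the vertices $\varphi(a)$ with $z\in V_a$ all belong to the smallest simplex containing $f\pi(z)$. Consequently $\varphi$ is a simplicial map $(\mN,\mN_A)\to(Y,Y_0)$, and $f\pi$ is linearly homotopic to $\varphi\Pi$ as a map of pairs $(X,X_A)\to(Y,Y_0)$. This homotopy identifies $\pi^*f^*\Lambda$ with $\Pi^*\varphi^*\Lambda$.

Let $c\in H_j(K,A;f^*\Lambda)$ with $j\geq q+l$. By the Thom isomorphism, $c=\pi_*(\widehat c\cap U)$ for some
$$\widehat c\in H_{j+N}\left(X,\partial X\cup X_A;\ \pi^*f^*\Lambda\otimes o(E)\right).$$
Proposition \ref{t1.5} and the naturality of the cap product give
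\begin{align}\label{1.16}
f_*c=\varphi_*\Pi_*\left(\widehat c\cap\Pi^*U'\right)=\varphi_*\left(\Pi_*\widehat c\cap U'\right).
\end{align}
The class $\Pi_*\widehat c$ lies in the homology of the pair $(\mN,\mN_\partial\cup\mN_A)$ in degree $j+N\geq m>\dim\mN$. It is therefore zero, and (\ref{0.1}) follows.

Now let $M$ be closed. Choose finitely many points $x_\alpha$ such that the balls $B(x_\alpha,R)$ cover $M$, and let $Y$ be the nerve of the cover $\{B(x_\alpha,2R)\}$. Let
\begin{align}\label{1.17}
f:M\to Y\quad\text{have barycentric coordinates proportional to }\ \max\{0,2R-d(x_\alpha,\cdot)\}.
\end{align}
Each ball of radius $R$ lies in some $B(x_\alpha,2R)$, so $f$ maps it into an open star. Since $n\geq q+l$, (\ref{0.1}) gives $f_*[M]=0$. Here the coefficients are ${\bf Z}$ if $M$ is oriented and ${\bf Z}_2$ otherwise.

Recall that the filling radius is the infimum of those $s$ for which $[M]$ bounds in the $s$-neighborhood of the image of the embedding $x\mapsto d(x,\cdot)\in L^\infty(M)$. Define $\psi:Y\to L^\infty(M)$ by $\psi(t)=\sum t_\alpha\,d(x_\alpha,\cdot)$. If $x$ lies in every $B(x_\alpha,2R)$ with $t_\alpha>0$, then $\|\psi(t)-d(x,\cdot)\|<2R$. So $\psi(Y)$ lies in the $2R$-neighborhood of $M$, and there $\psi f$ is linearly homotopic to the embedding. Hence the filling radius is at most $2R$.
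\end{proof}

\subsection{Enlargeable, aspherical and essential manifolds}\label{s1.5}

\begin{proof}[Proof of Theorem \ref{t0.3}]
Suppose that all leafwise balls of radius $R$ in $\widetilde M$ have volume at most $\delta_nR^p$. These balls project onto the leafwise balls of radius $R$ in any connected covering of $M$. So condition (i), with $l=p$, holds on every such covering. We construct a map contradicting (\ref{0.1}) with $j=n$.

(a) Condition (ii) also holds on every covering of $M$. Fix a point $o\in S^n$. Fix a triangulation $Y$ of $S^n$ with a subcomplex $Y_0$ which contains the closed ball of radius $1$ about $o$ and lies in the ball of radius $2$. Take $\varepsilon$ so small that $\varepsilon R<1/2$ and that $2\varepsilon R$ is less than a Lebesgue number of the cover of $S^n$ by open stars. Let $f:M_\varepsilon\to S^n$ be given by enlargeability. After a rotation, $f=o$ outside a compact set.

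Choose a regular value $s\in(1/2,1)$ of the function $d(f(\cdot),o)$, and put $K=\{d(f(\cdot),o)\geq s\}$ and $A=\partial K$. Then $K$ is a compact manifold with boundary and $f(A)\subseteq Y_0$. On the $R$-neighborhood of $K$ one has $f\neq o$, so this neighborhood is relatively compact, even if $M$ is incomplete. The map $f$ sends balls of radius $R$ into open stars. Finally, $f_*[K,A]$ is $\deg f$ times the image of $[S^n]$ in $H_n(S^n,Y_0;{\bf Z})$, and is therefore nonzero. This contradicts Theorem \ref{t0.2}.

(b) Let $\Gamma=\pi_1(M)$ and fix $o\in\widetilde M$. Let $Y$ be the nerve of the cover of $\widetilde M$ by the balls of radius $R+{\rm diam}(M)+1$ about the points of $\Gamma o$. A formula as in (\ref{1.17}) gives a proper equivariant map $f:\widetilde M\to Y$ that sends balls of radius $R$ into open stars. The group $\Gamma$ is torsion free, so it acts freely and cocompactly on $Y$.

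Since $\widetilde M$ is contractible, there is an equivariant map $\psi:Y\to\widetilde M$, and $\psi f$ is equivariantly homotopic to the identity. By cocompactness, this homotopy moves points a bounded distance. Let $Y_0$ consist of the closed simplices whose images under $\psi$ miss $o$. It contains all but finitely many simplices of $Y$. Let $K\subset\widetilde M$ be a compact $n$-manifold with boundary $A$ which contains a very large ball about $o$. Then $f(A)\subseteq Y_0$, and the homotopy restricted to $A$ misses $o$. Hence $\psi_*f_*[K,A]$ generates $H_n(\widetilde M,\widetilde M\setminus\{o\};{\bf Z})$. So $f_*[K,A]\neq0$, which contradicts Theorem \ref{t0.2} applied to $(\widetilde M,\widetilde F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0.4}]
Suppose that (i) holds with $l=j-q$. Leafwise loops of length at most $R$ are contractible in their leaves, so their holonomy is trivial and (ii) holds.

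Neither condition changes if we replace $g^{TM}$ by $g^F\oplus\gamma^{-2}h_0$. For small $\gamma$, every loop of length at most $10R$ in this new metric is contractible in $M$. Otherwise Lemma \ref{t1.1} would give a leafwise loop of length at most $10R$ which is a uniform limit of noncontractible loops. That loop would be noncontractible in $M$, and hence in its leaf, contrary to $10R<\sys(F)$. Fix such a $\gamma$, and define $f:M\to Y$ by (\ref{1.17}) using the new metric.

Lift each center $x_\alpha$ to $\widetilde x_\alpha\in\widetilde M$. Every nontrivial element of $\Gamma=\pi_1(M)$ moves every point of $\widetilde M$ by more than $10R$. So $B(\widetilde x_\alpha,2R)$ projects bijectively onto $B(x_\alpha,2R)$. Moreover, for each edge $\{\alpha,\beta\}$ of $Y$ there is exactly one $g_{\alpha\beta}\in\Gamma$ such that $B(\widetilde x_\alpha,2R)$ meets $g_{\alpha\beta}B(\widetilde x_\beta,2R)$. By uniqueness, these elements satisfy the cocycle identity on the simplices of $Y$. They define a $\Gamma$-covering of $Y$ whose pullback by $f$ is $\widetilde M$.

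The classifying map of $M$ thus factors through $f$ up to homotopy. By Theorem \ref{t0.2} it vanishes on $H_j$ for every local system on $B\Gamma$, contrary to the hypothesis. Hence (i) fails, which is the first assertion. The second follows from $\vol\geq\omega_p\HC_p$.
\end{proof}

\begin{rem}\label{t1.6}
Lemmas \ref{t1.2} and \ref{t1.4}, and hence the cover in (\ref{1.12}), do not depend on condition (ii). Restrict this cover to the section $\{h=h_0\}$. One finds that, for \emph{every} smooth foliation satisfying (i), the set $K$ has an open cover by sets of diameter less than $R$ whose nerve has dimension at most $q+l+N-1$. So (\ref{0.1}) holds in degrees $j\geq q+l+N$ with no assumption on the holonomy. Condition (ii) serves only to recover the $N=q(q+1)/2$ dimensions of the fiber.
\end{rem}

\begin{rem}\label{t1.7}
When $q=1$, condition (ii) is automatic. The proof of Theorem \ref{t0.4} then allows $\sys(F)$ to be replaced by the infimum of the lengths of the leafwise loops that are not contractible in $M$.
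\end{rem}

\begin{thebibliography}{99}

\bibitem{BB22} A. Balitskiy and A. Berdnikov, \emph{Waist of maps measured via Urysohn width}, arXiv:2009.04558.

\bibitem{BH19} M.-T. Benameur and J. L. Heitsch, \emph{Enlargeability, foliations, and positive scalar curvature}, Invent. Math. \textbf{215} (2019), 367--382.

\bibitem{Bh07} R. Bhatia, \emph{Positive Definite Matrices}, Princeton Univ. Press, 2007.

\bibitem{Co86} A. Connes, \emph{Cyclic cohomology and the transverse fundamental class of a foliation}, in: Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. \textbf{123}, Longman, 1986, 52--144.

\bibitem{CGM90} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990), 273--277.

\bibitem{EMT77} D. B. A. Epstein, K. C. Millett and D. Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. (2) \textbf{16} (1977), 548--552.

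\bibitem{Gr83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{Gr86} M. Gromov, \emph{Large Riemannian manifolds}, in: Curvature and Topology of Riemannian Manifolds, Lecture Notes in Math. \textbf{1201}, Springer, 1986, 108--121.

\bibitem{GL80} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{Gu10} L. Guth, \emph{Metaphors in systolic geometry}, Proc. International Congress of Mathematicians, Vol. II, Hindustan Book Agency, 2010, 745--768.

\bibitem{Gu11} L. Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. \textbf{173} (2011), 51--76.

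\bibitem{Gu17} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. \textbf{9} (2017), 195--219.

\bibitem{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. \textbf{171} (2022), 595--632; arXiv:1905.06522.

\bibitem{P20} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587; arXiv:1909.03738.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SZ} G. Su and W. Zhang, \emph{Positive scalar curvature on foliations: the noncompact case}, arXiv:1905.12919.

\bibitem{Z17} W. Zhang, \emph{Positive scalar curvature on foliations}, Ann. of Math. \textbf{185} (2017), 1035--1068.

\bibitem{Z19} W. Zhang, \emph{Positive scalar curvature on foliations: the enlargeability}, arXiv:1703.04313.

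\end{thebibliography}

\end{document}
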